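\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\A}{\mathcal{A}}
\renewcommand{\H}{\mathcal{H}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Mult}{Mult}

\begin{document}
\title[A pointwise criterion for absolute continuity]{A pointwise criterion for the absolute continuity of commuting row contractions}
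\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Clou\^atre and Davidson showed that a finite commuting row contraction is absolutely continuous exactly when an associated measure on the sphere is a Henkin measure for the Drury--Arveson space. We replace this condition by an explicit test: at almost every point, the measure must have finite linear density and finite potential with respect to a specific kernel. The test locates the singular summand of the row contraction, which we also recover from a resolvent formula, and it is valid for infinite tuples. We deduce a functional calculus for completely non-unitary tuples associated with any unitarily invariant complete Pick kernel, regular or not. Finally, we characterize the totally null sets of $\sigma$-finite length by a rectifiability condition.
\end{abstract}

\maketitle

\section{Introduction}

Let $T$ be a contraction on a Hilbert space, and let $\mu$ be a scalar spectral measure for the unitary part of its minimal isometric co-extension. In the theory of Sz.-Nagy and Foias \cite{NF}, $T$ has a weak-$*$ continuous $H^\infty(\bD)$ functional calculus exactly when $\mu$ is absolutely continuous with respect to arc length. This can be checked one point at a time. By classical theorems of Fatou and de la Vall\'ee Poussin, the singular part of $\mu$ is its restriction to the set where its derivative is infinite, and also to the set where its Poisson integral tends to infinity.

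For a commuting row contraction $T=(T_1,\ldots,T_d)$, the role of $H^\infty(\bD)$ is played by the multiplier algebra $\M_d$ of the Drury--Arveson space. One calls $T$ absolutely continuous if it has a weak-$*$ continuous $\M_d$ functional calculus. Following work of Eschmeier \cite{Esch} on tuples that obey von Neumann's inequality over the ball, Clou\^atre and Davidson \cite[Theorems 3.2, 3.7 and 4.3]{CD} proved three theorems for finite $d$. The tuple $T$ is absolutely continuous if and only if the spectral measure $\mu$ of the spherical unitary part of its minimal co-extension is a Henkin measure. It always splits into an absolutely continuous tuple and a totally singular spherical unitary. If it is completely non-unitary, then it is absolutely continuous. Bickel, Hartz and McCarthy \cite{BHM} extended this work to regular unitarily invariant spaces on finite dimensional balls, and Davidson and Hartz \cite{DH} developed the corresponding duality theory.

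The Henkin property is itself defined by weak-$*$ continuity, so these theorems transfer the question from the tuple to a measure. For $d\ge2$ there is no substitute for arc length with which to compare $\mu$, and Hartz \cite{Hartz} showed that the classical description of Henkin measures for the ball algebra does not apply. The most precise result we know of is due to Chalmoukis and Hartz \cite{CH}. They record the characterization of Henkin measures as an open problem, and prove for finite $d$ that a measure is Henkin if and only if it is absolutely continuous with respect to some measure of finite energy. This calls for an auxiliary measure, and it does not say where the singular part of a given measure lies.

We give a test that involves $\mu$ alone. Our main result (Theorem \ref{T:main}) states that, for $1\le d\le\infty$, the tuple $T$ is absolutely continuous if and only if
\[
\limsup_{\delta\to0}\frac{\mu\{w:|1-\ip zw|<\delta\}}{\delta}<\infty
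\quad\text{and}\quad
\int_{w\ne z}\frac{1-|\ip zw|^2}{|1-\ip zw|^2}\,d\mu(w)<\infty
\]
for $\mu$-almost every $z$. In general, the singular summand of $T$ acts on the spectral subspace of the set where this test fails. The projection onto the absolutely continuous summand is also given by a limit of resolvents, with no reference to a dilation. The test and the formula appear to be new for every $d\ge2$. The theorem contains the three results of \cite{CD} quoted above and extends them to $d=\infty$, where the sphere is not compact. The proof does not use the duality theory of \cite{CDdual,DH}.

Several ingredients have antecedents. The real part of the kernel was used to describe Carleson measures in \cite{ARS}. Energy, and a maximal inequality for it, come from \cite{CH}. Jury and Martin \cite{JM} used resolvents of Herglotz transforms to decompose noncommutative measures, and absolute continuity of noncommuting row contractions is described in other terms in \cite{Ken,MS}. The form of our test is modelled on the theory of analytic capacity, where linear growth and finite curvature play the corresponding roles \cite{David,Leger,Tolsa}.

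Section \ref{S:prelim} fixes notation and collects background. Section \ref{S:measures} identifies the Henkin and totally singular parts of a measure (Theorems \ref{T:poisson} and \ref{T:geom}) and shows that Henkin measures have densities almost everywhere. Section \ref{S:main} proves the main theorem. In Section \ref{S:cnu} we use the case $d=\infty$ to remove the regularity hypothesis of \cite{BHM} for complete Pick kernels (Theorem \ref{T:pick}). In Section \ref{S:length} we prove that Henkin measures of positive upper density are rectifiable (Theorem \ref{T:rect}). This gives an analogue of David's solution of Vitushkin's conjecture (Corollary \ref{C:vit}) and a geometric criterion for the purity of constrained tuples (Corollary \ref{C:pure}).

\section{Preliminaries and background}\label{S:prelim}

\subsection{The Drury--Arveson space and co-extensions}
Throughout, $1\le d\le\infty$ and $\bC^\infty=\ell^2$. The open unit ball and the unit sphere of $\bC^d$ are $\bB_d$ and $\bS_d$. Polynomials involve finitely many variables. Hilbert spaces are separable; this is harmless, since every tuple is a direct sum of tuples on separable spaces.

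The Drury--Arveson space $H^2_d$ has reproducing kernel $k_w(z)=(1-\ip zw)^{-1}$ on $\bB_d$. Its multiplier algebra is $\M_d$, and $\A_d$ is the norm closure of the polynomials in $\M_d$. We use the following standard facts. The multiplier norm dominates the $H^2_d$ norm and the supremum norm, so elements of $\A_d$ extend continuously to the closed ball. On homogeneous functions the multiplier norm equals the $H^2_d$ norm. Hence $f_r(z)=f(rz)$ lies in $\A_d$ whenever $f\in H^2_d$ and $0\le r<1$. A bounded net in $\M_d$ converges weak-$*$ if and only if it converges pointwise on $\bB_d$. If $f\in\M_d$, then $\|f_r\|_{\M_d}\le\|f\|_{\M_d}$, and $f_r\to f$ both weak-$*$ and in $H^2_d$.

A \emph{commuting row contraction} is a commuting tuple $T=(T_k)$ on $\H$ with $\sum_kT_kT_k^*\le I$. It is a \emph{spherical unitary} if the $T_k$ are normal and equality holds. A spherical unitary has a projection-valued spectral measure on $\bS_d$. We write $M_z$ for the tuple of coordinate multipliers on $H^2_d$.

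\begin{theorem}\label{T:dil}
For each commuting row contraction $T$ on $\H$, there are a cardinal $\kappa$, a spherical unitary $U$ and an isometric embedding of $\H$ into the space $\K=\K_1\oplus\K_2$ of $V=M_z^{(\kappa)}\oplus U$ such that $V_k^*|_\H=T_k^*$ for all $k$. One may assume that no proper reducing subspace for $V$ contains $\H$.
\end{theorem}

For finite $d$ this is due to M\"uller--Vasilescu \cite{MV} and Arveson \cite{Arv}. The usual construction also works for $d=\infty$. Put $\Psi(X)=\sum_kT_kXT_k^*$, $\Delta=(I-\Psi(I))^{1/2}$ and $L=\lim_n\Psi^n(I)$. The map
\[
x\mapsto\Big(\sum_\alpha\frac{|\alpha|!}{\alpha!}\,z^\alpha\otimes\Delta T^{*\alpha}x,\ L^{1/2}x\Big)
\]
is an isometry. It intertwines $T_k^*$ with $(M_{z_k}^*\otimes I)\oplus N_k$, where $N_kL^{1/2}=L^{1/2}T_k^*$ on the closure of the range of $L^{1/2}$. The $N_k$ commute and $\sum_kN_k^*N_k=I$. By Prunaru's theorem \cite{Pru}, every such family, finite or infinite, extends to a spherical unitary, and we take $U$ to be its adjoint.

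We call $V$ the \emph{minimal co-extension} of $T$. It yields a completely contractive functional calculus $f(T)=P_\H f(V)|_\H$ for $f\in\A_d$, and each $f(V)$ leaves $\H^\perp$ invariant. The tuple $T$ is \emph{absolutely continuous} if this calculus extends to a weak-$*$ continuous map on $\M_d$. The extension is then a completely contractive homomorphism.

\subsection{Henkin measures and energy}
A functional on $\A_d$ is \emph{Henkin} if it extends to a weak-$*$ continuous functional on $\M_d$. The unit ball of $\A_d$ is weak-$*$ dense in that of $\M_d$, so this extension preserves the norm and the Henkin functionals form a closed subspace. It follows by polarization that $T$ is absolutely continuous if and only if $f\mapsto\ip{f(T)x}{x}$ is Henkin for every $x\in\H$.

By a \emph{measure} we mean a finite positive Borel measure on $\bS_d$. Since $\bS_d$ is a Polish space, measures are inner regular with respect to compact sets. A measure is \emph{Henkin} if its integration functional is. A Borel set is \emph{totally null} if it is null for every Henkin measure, and a measure is \emph{totally singular} if it is concentrated on a totally null set. For finite $d$, these notions agree with those of \cite{CD}, by the band theorem \cite[Theorem 5.4]{CDdual} and Theorem \ref{T:poisson} below.

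Following \cite{CH}, we say that $\nu$ has \emph{finite energy} if integration against $\nu$ is bounded on the polynomials in the $H^2_d$ norm. There is then $G_\nu\in H^2_d$ with $\int f\,d\nu=\ip f{G_\nu}$ for $f\in\A_d$. In particular $\nu$ is Henkin. Taking $f=k_z$ gives
\begin{equation}\label{E:G}
G_\nu(z)=\int\frac{d\nu(w)}{1-\ip zw}\qquad(z\in\bB_d).
\end{equation}

\subsection{Densities and potentials}
For $z,w\in\bS_d$ put
\[
\rho(z,w)=|1-\ip zw|,\qquad \sigma(z,w)=\big(1-|\ip zw|^2\big)^{1/2},
\]
and let $K=\sigma^2/\rho^2$, with $K(z,z)=0$. The function $\rho^{1/2}$ is a metric \cite[Proposition 5.1.2]{Rudin}, and it induces the norm topology. The function $\sigma$ is a pseudometric, being the distance between the projections onto $\bC z$ and $\bC w$. Moreover
\begin{equation}\label{E:id}
\sigma(z,w)^2+\rho(z,w)^2=2\re(1-\ip zw),
\end{equation}
so that $\sigma^2\le2\rho$. Let
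\[
Q(z,\delta)=\{w:\rho(z,w)<\delta\},\qquad Q^+(z,\delta)=\{w\in Q(z,\delta):\im\ip wz\ge0\}.
\]
The \emph{upper density} and the \emph{potential} of a measure $\mu$ are
\[
D_\mu(z)=\limsup_{\delta\to0}\frac{\mu(Q(z,\delta))}{\delta},\qquad W_\mu(z)=\int K(z,w)\,d\mu(w).
\]
We say that $\mu$ has \emph{density} $\theta_\mu(z)\in[0,\infty)$ at $z$ if both $\mu(Q(z,\delta))/(2\delta)$ and $\mu(Q^+(z,\delta))/\delta$ tend to $\theta_\mu(z)$ as $\delta\to0$. Densities will be produced by Loomis's converse to Fatou's theorem \cite{Loomis}.

\begin{theorem}\label{T:loomis}
Let $m$ be a finite positive measure on $\bR$. Suppose that
\[
\frac1\pi\int\frac{a}{a^2+(b+s)^2}\,dm(s)
\]
tends to a finite limit $\theta$ as $a+ib\to0$ in each sector $|b|\le Ma$. Then $m((0,\delta))/\delta$ and $m((-\delta,0))/\delta$ tend to $\theta$ as $\delta\to0$.
\end{theorem}

\section{The Lebesgue decomposition of a measure on the sphere}\label{S:measures}

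We begin with two energy estimates. They give a radial form of the maximal inequality of \cite{CH}, by the classical linearization of Kolmogorov, Seliverstov and Plessner. We include the proofs because we need $d=\infty$, and because the first estimate will be applied to measures not yet known to have finite energy.

Let $p(\lambda)=\re(1-\lambda)^{-1}$, a positive harmonic function on $\bD$. For a measure $\nu$ and a simple Borel function $R:\bS_d\to[0,1)$, put $G_{\nu,R}=\int k_{R(w)w}\,d\nu(w)\in H^2_d$. Then
\[
\ip f{G_{\nu,R}}=\int f(R(w)w)\,d\nu(w)\qquad(f\in H^2_d).
\]

\begin{lemma}\label{L:energy}
If $\nu'\le\nu$, then
\[
\|G_{\nu',R}\|^2\le\|G_{\nu,R}\|^2\le4\iint p\big(R(z)\ip zw\big)\,d\nu(w)\,d\nu(z).
\]
\end{lemma}

\begin{proof}
We have $\|G_{\nu,R}\|^2=\iint p(R(z)R(w)\ip zw)\,d\nu(w)\,d\nu(z)$, which gives the first inequality. Let $|\lambda|\le1$ and $0\le r\le s<1$. Since $r^2\le rs\le r$, Harnack's inequality for $\xi\mapsto p(\xi\lambda)$ gives
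\[
p(rs\lambda)\le\frac{(1+r)^2}{1+r^2}\,p(r\lambda)\le2p(r\lambda).
\]
Hence $p(rs\lambda)\le2p(r\lambda)+2p(s\lambda)$ for all $r,s\in[0,1)$. Now integrate and use $p(\overline\lambda)=p(\lambda)$.
\end{proof}

\begin{lemma}\label{L:max}
If $\nu$ has finite energy and $f\in H^2_d$, then
\[
\int\sup_{0\le r<1}|f(rz)|\,d\nu(z)\le16\|G_\nu\|\,\|f\|_{H^2_d}.
\]
Consequently $f$ has finite radial limits $\nu$-almost everywhere, and $h\nu$ has finite energy for every bounded Borel function $h\ge0$.
\end{lemma}

\begin{proof}
By Lemma \ref{L:energy} and \eqref{E:G},
\[
\|G_{\nu,R}\|^2\le4\re\int G_\nu(R(z)z)\,d\nu(z)=4\re\ip{G_\nu}{G_{\nu,R}}.
\]
Thus $\|G_{\nu',R}\|\le4\|G_\nu\|$ for all $\nu'\le\nu$. A unimodular Borel function can be written as $\omega_1-\omega_2+i\omega_3-i\omega_4$ with $0\le\omega_j\le1$. Taking $\nu'=\omega_j\nu$ yields $\int|f(R(z)z)|\,d\nu\le16\|G_\nu\|\,\|f\|$. The inequality follows on taking the supremum over $R$ and using monotone convergence. It implies the existence of radial limits because the polynomials are dense. Applied to polynomials, it gives the last assertion.
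\end{proof}

Let $T$ be a commuting row contraction on $\H$ and let $x\in\H$. Write $zT^*=\sum_kz_kT_k^*$. We call
\[
F_{T,x}(z)=\ip{(I+zT^*)(I-zT^*)^{-1}x}{x}\qquad(z\in\bB_d)
\]
a \emph{Herglotz transform}. Its real part is nonnegative. The multiplication tuple on $L^2(\mu)$ and the vector $x=1$ give
\[
F_\mu(z)=\int\frac{1+\ip zw}{1-\ip zw}\,d\mu(w).
\]

\begin{lemma}\label{L:herg}
Let $F$ be a Herglotz transform, and put $g_t=(1+tF)^{-1}$ for $t>0$. Then $F_r\in\A_d$ for $r<1$, and $\|g_t\|_{\M_d}\le1$. As $t\to0$, we have $g_t\to1$ weak-$*$ and in the norm of $H^2_d$.
\end{lemma}

\begin{proof}
The operator $X=\sum_kM_{z_k}\otimes T_k^*$ is the product of a contractive row and a contractive column. Hence $(I+rX)(I-rX)^{-1}$ has positive real part. Compressing to $H^2_d\otimes x$ shows that $F_r$ is a multiplier with $\re M_{F_r}\ge0$. As this holds for all $r<1$, each $F_r$ lies in $\A_d$. Moreover $\|(1+tF_r)^{-1}\|_{\M_d}\le1$, and letting $r\to1$ gives $\|g_t\|_{\M_d}\le1$. Finally, $g_t\to1$ pointwise and $\|1-g_t\|_{H^2_d}^2\le2-2\re g_t(0)$.
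\end{proof}

We can now locate the singular part of a measure. Put
\[
\Omega_\mu=\Big\{z\in\bS_d:\lim_{r\to1}\re F_\mu(rz)=\infty\Big\}.
\]

\begin{theorem}\label{T:poisson}
Let $\mu$ be a measure.
\begin{enumerate}
\item[\rm(i)] The set $\Omega_\mu$ is totally null.
\item[\rm(ii)] The restriction of $\mu$ to $\bS_d\setminus\Omega_\mu$ is a countable sum of measures of finite energy, and so it is Henkin.
\item[\rm(iii)] If $\mu$ is Henkin, then so is every measure $\nu\ll\mu$, and every Herglotz transform has finite radial limits $\mu$-almost everywhere.
\end{enumerate}
In particular, a totally singular measure $\mu$ is concentrated on $\Omega_\mu$.
\end{theorem}

\begin{proof}
(i) Let $\nu$ be a Henkin measure, and let $\Lambda$ be the weak-$*$ continuous extension of its integration functional. Put $g_t=(1+tF_\mu)^{-1}$. Then $\re(1-g_t)\ge0$, and $g_t(rz)\to0$ as $r\to1$ for $z\in\Omega_\mu$. By Fatou's lemma,
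\[
\nu(\Omega_\mu)\le\lim_{r\to1}\int\re(1-g_t(rz))\,d\nu(z)=\re\Lambda(1-g_t).
\]
The right side tends to $0$ with $t$, by Lemma \ref{L:herg}.

(ii) The sets $B_N=\{z:\liminf_{r\to1}\re F_\mu(rz)<N\}$ increase to $\bS_d\setminus\Omega_\mu$. Fix $N$ and $n$. For each $z\in B_N$ there is a rational $r\in(1-1/n,1)$ with $\re F_\mu(rz)<N$. We can therefore find a Borel set $B_{N,n}\subset B_N$ with $\mu(B_N\setminus B_{N,n})<1/n$, and a simple function $R_n:\bS_d\to(1-1/n,1)$, such that $\re F_\mu(R_n(z)z)<N$ on $B_{N,n}$. Let $\nu_n=\mu|_{B_{N,n}}$. Since
\[
2\int p(r\ip zw)\,d\mu(w)=\|\mu\|+\re F_\mu(rz),
\]
Lemma \ref{L:energy} gives $\|G_{\nu_n,R_n}\|^2\le2(\|\mu\|+N)\|\mu\|$. This bound does not depend on $n$. For a polynomial $f$, we have $\ip f{G_{\nu_n,R_n}}\to\int_{B_N}f\,d\mu$ as $n\to\infty$. Hence $\mu|_{B_N}$ has finite energy. By Lemma \ref{L:max}, so does $\mu|_{B_N\setminus B_{N-1}}$.

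(iii) By (i) and (ii), $\mu=\sum_j\mu_j$ where each $\mu_j$ has finite energy. If $\nu=h\mu$, then $\nu$ is the norm limit of the measures $\sum_{j\le n}\min(h,n)\mu_j$. These have finite energy, so $\nu$ is Henkin.

Now let $F$ be a Herglotz transform and $g_t=(1+tF)^{-1}$. By Lemmas \ref{L:max} and \ref{L:herg}, $\int\sup_r|1-g_t(rz)|\,d\mu_j\to0$ as $t\to0$. Thus for $\mu_j$-almost every $z$ there is an $n$ such that $\sup_r|1-g_{1/n}(rz)|\le1/2$ and $g_{1/n}$ has a radial limit at $z$. Then $F=n(1/g_{1/n}-1)$ has a finite radial limit at $z$.

The last assertion follows from (ii), since a Henkin measure concentrated on a totally null set is zero.
\end{proof}

For finite $d$, the decomposition of a Henkin measure into measures of finite energy, and the existence of radial limits for functions in $H^2_d$, are results of \cite{CH}. The new point is the identification of the set $\Omega_\mu$. We next translate it into geometry.

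\begin{lemma}\label{L:density}
Let $\mu$ be a measure and let $z\in\bS_d$.
\begin{enumerate}
\item[\rm(i)] If $D_\mu(z)$ and $W_\mu(z)$ are finite, then $z\notin\Omega_\mu$.
\item[\rm(ii)] If $F_\mu$ has a finite radial limit at $z$, then $W_\mu(z)<\infty$, the density $\theta_\mu(z)$ exists, and
\begin{equation}\label{E:fatou}
\lim_{r\to1}\re F_\mu(rz)=W_\mu(z)+2\pi\theta_\mu(z).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\zeta(w)=1-\ip zw=u(w)+iv(w)$, so that $u\ge0$ and $v(w)=\im\ip wz$. For $\eps=a+ib$ with $a>0$, put $\Gamma(\eps)=\int(\eps+\zeta)^{-1}\,d\mu$. Then
\begin{gather}
F_\mu\Big(\frac z{1+\eps}\Big)=2(1+\eps)\Gamma(\eps)-\|\mu\|,\label{E:FG}\\
\re\Gamma(\eps)=\int\frac{u}{|\eps+\zeta|^2}\,d\mu+\int\frac{a}{|\eps+\zeta|^2}\,d\mu.\label{E:split}
\end{gather}
By \eqref{E:id}, as $\eps=a$ decreases to $0$ the first integral in \eqref{E:split} increases to
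\[
J=\int_{w\ne z}\frac{u}{|\zeta|^2}\,d\mu=\frac12\big(W_\mu(z)+\mu(\bS_d\setminus\{z\})\big).
\]

(i) Here $J<\infty$, and there is a constant $C$ with $\mu(Q(z,s))\le Cs$ for all $s>0$. For $\eps=a$, the second integral in \eqref{E:split} is at most
\[
\int\frac{a}{a^2+|\zeta|^2}\,d\mu=\int_0^\infty\mu(Q(z,s))\frac{2as}{(a^2+s^2)^2}\,ds\le\frac{\pi C}2.
\]
So $\re F_\mu(rz)$ stays bounded, by \eqref{E:FG}.

(ii) By \eqref{E:FG}, $\Gamma(a)$ has a finite limit $\Gamma(0)$ as $a$ decreases to $0$. Thus $J<\infty$ and $\mu(\{z\})=0$, by \eqref{E:split}. Since $\re\Gamma\ge0$, Lindel\"of's theorem applied to $1/(1+\Gamma)$ shows that $\Gamma(\eps)\to\Gamma(0)$ in each sector $|b|\le Ma$. Fix such a sector. There is $c>0$ such that
\[
|\eps+\xi|\ge c(|\eps|+|\xi|)\qquad\text{whenever }\re\xi\ge0.
\]
By dominated convergence, the first integral in \eqref{E:split} tends to $J$ in the sector.

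Define $s(w)=|\zeta(w)|$ if $v(w)\ge0$, and $s(w)=-|\zeta(w)|$ otherwise. Then $|\zeta-is|\le u+(|\zeta|-|v|)\le2u$. For $w\ne z$ it follows that
\[
\left|\frac a{|\eps+\zeta|^2}-\frac a{|\eps+is|^2}\right|
\le\frac{4au}{c^4(|\eps|+|\zeta|)^3}
\le\frac4{c^4}\cdot\frac a{a+|\zeta|}\cdot\frac u{|\zeta|^2}.
\]
The integral of the right side tends to $0$, again by dominated convergence. Let $m$ be the image of $\mu$ under $s$. We have shown that
\[
\int\frac{a}{a^2+(b+s)^2}\,dm(s)\longrightarrow\re\Gamma(0)-J
\]
in every sector. Now $m((0,\delta))=\mu(Q^+(z,\delta))$ and $m((-\delta,\delta))=\mu(Q(z,\delta))$. By Theorem \ref{T:loomis}, $\theta_\mu(z)$ exists and $\pi\theta_\mu(z)=\re\Gamma(0)-J$. Combining this with \eqref{E:FG} gives \eqref{E:fatou}.
\end{proof}

Put
\[
\Sigma_\mu=\{z\in\bS_d:D_\mu(z)=\infty\ \text{ or }\ W_\mu(z)=\infty\}.
\]

\begin{theorem}\label{T:geom}
For every measure $\mu$, the set $\Sigma_\mu$ is totally null and the restriction of $\mu$ to $\bS_d\setminus\Sigma_\mu$ is Henkin. Moreover $\Omega_\mu\subset\Sigma_\mu$ and $\mu(\Sigma_\mu\setminus\Omega_\mu)=0$. Thus $\mu$ is Henkin if and only if $\mu(\Sigma_\mu)=0$. In that case, the density $\theta_\mu$ exists and \eqref{E:fatou} holds $\mu$-almost everywhere.
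\end{theorem}

\begin{proof}
By Lemma \ref{L:density}(ii), $F_\mu$ does not have a finite radial limit at any point of $\Sigma_\mu$. So $\Sigma_\mu$ is totally null by Theorem \ref{T:poisson}(iii). Lemma \ref{L:density}(i) gives $\Omega_\mu\subset\Sigma_\mu$. The restriction of $\mu$ to $\bS_d\setminus\Omega_\mu$ is Henkin, so it vanishes on $\Sigma_\mu$ and coincides with the restriction of $\mu$ to $\bS_d\setminus\Sigma_\mu$. The last assertion follows from Theorem \ref{T:poisson}(iii) and Lemma \ref{L:density}(ii).
\end{proof}

\section{A pointwise characterization of absolute continuity}\label{S:main}

Let $T$ be a commuting row contraction on $\H$, with minimal co-extension $V=M_z^{(\kappa)}\oplus U$ on $\K=\K_1\oplus\K_2$. Let $E$ be the spectral measure of $U$. We regard each $E(B)$ as a projection on $\K$ that vanishes on $\K_1$. Let $\mu$ be a measure with the same null sets as $E$, and for $y\in\K$ put $\mu_y=\ip{E(\cdot)y}{y}$.

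\begin{lemma}\label{L:peak}
Let $F$ be a Herglotz transform, let $y\in\K$ and let $B\subset\bS_d$ be a Borel set. Suppose that, for $\mu_y$-almost every $z$, the radial limit of $F$ at $z$ is $\infty$ if $z\in B$, and exists and is finite if $z\notin B$. Then, in norm,
\[
\lim_{t\to0}\lim_{r\to1}(I+tF_r(V))^{-1}y=y-E(B)y.
\]
\end{lemma}

\begin{proof}
The operator in question is $(g_t)_r(V)$, with $g_t$ as in Lemma \ref{L:herg}. A bounded family of multipliers that converges in the norm of $H^2_d$ converges strongly, as one sees by testing on polynomials. So the iterated strong limit on $\K_1$ is the identity. The iterated limit of $g_t(rz)$ is $1-\chi_B(z)$ for $\mu_y$-almost every $z$, so dominated convergence handles the component in $\K_2$.
\end{proof}

The following is the main result of the paper. In part (i), we show that the spectral projections of the singular part are limits of analytic functions of $V$. This is the principle used in \cite{BHM}, where it is derived from the theory of the ball algebra.

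\begin{theorem}\label{T:main}
Let $1\le d\le\infty$, and let $T$, $E$ and $\mu$ be as above.
\begin{enumerate}
\item[\rm(i)] The space $\H_s=E(\Sigma_\mu)\K$ is contained in $\H$ and reduces $T$. The restriction $T|_{\H_s}$ is a spherical unitary with totally singular spectral measure $\mu|_{\Sigma_\mu}$.
\item[\rm(ii)] The restriction of $T$ to $\H_a=\H\ominus\H_s$ is absolutely continuous.
\item[\rm(iii)] For $x\in\H$ and $F=F_{T,x}$, we have
\[
P_{\H_a}x=\lim_{t\to0}\lim_{r\to1}(I+tF_r(T))^{-1}x.
\]
\end{enumerate}
Moreover, the following statements are equivalent.
\begin{enumerate}
\item[\rm(a)] $T$ is absolutely continuous.
\item[\rm(b)] $D_\mu(z)<\infty$ and $W_\mu(z)<\infty$ for $\mu$-almost every $z$.
\item[\rm(c)] $\liminf_{r\to1}\re F_\mu(rz)<\infty$ for $\mu$-almost every $z$.
\item[\rm(d)] The limit in {\rm(iii)} equals $x$ for every $x\in\H$.
\end{enumerate}
\end{theorem}

\begin{proof}
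Write $\Sigma=\Sigma_\mu$.

(i) Let $B\subset\Sigma$ be closed, and let $F$ be the Herglotz transform of $\mu|_B$. If $z\notin B$, then $\rho(z,\cdot)$ is bounded below on $B$, so $F$ has a finite radial limit at $z$. The measure $\mu|_B$ is totally singular by Theorem \ref{T:geom}. Hence $F$ has radial limit $\infty$ at $\mu$-almost every point of $B$, by Theorem \ref{T:poisson}. Lemma \ref{L:peak} therefore applies to every $y\in\K$. The operators $(g_t)_r(V)$ leave $\H^\perp$ invariant, and thus so does $E(B)$. By regularity, the same holds for every Borel set $B\subset\Sigma$.

It follows that $E(\Sigma)\H^\perp$ is a closed subspace of $\H^\perp$ that is invariant under all the spectral projections of $U$. It therefore reduces $V$, and it is zero by minimality. This means that $\H_s\subset\H$. Since $\H_s$ reduces $V$, it reduces $T$, and $T|_{\H_s}=U|_{\H_s}$.

(ii) Let $x\in\H$, and let $x_1$ be its component in $\K_1$. Then
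\[
\ip{f(T)x}{x}=\ip{f(M_z^{(\kappa)})x_1}{x_1}+\int f\,d\mu_x\qquad(f\in\A_d).
\]
The first term defines a Henkin functional. If $x\in\H_a$, then $\mu_x\ll\mu|_{\bS_d\setminus\Sigma}$, so $\mu_x$ is Henkin by Theorems \ref{T:geom} and \ref{T:poisson}(iii).

(iii) Since $zT^*$ is the restriction of $zV^*$ to $\H$, we have
\[
F=F_{M_z^{(\kappa)},x_1}+F_{\mu_x|_{\bS_d\setminus\Sigma}}+F_{\mu_x|_\Sigma}.
\]
All three terms have nonnegative real part, and $\mu_x|_\Sigma$ is totally singular. By Theorem \ref{T:poisson}, $F$ has radial limit $\infty$ at $\mu_x$-almost every point of $\Sigma$. The measure $\mu_x|_{\bS_d\setminus\Sigma}$ is Henkin, so $F$ has a finite radial limit at $\mu_x$-almost every other point. Apply Lemma \ref{L:peak} with $B=\Sigma$ and $y=x$, and then project onto $\H$.

Finally, each of (b), (c) and (d) says that $\H_s=0$. This is clear for (b), and follows from Theorem \ref{T:geom} for (c) and from (iii) for (d). If $\H_s=0$, then (a) holds by (ii). If $x\in\H_s$ is not zero, then $f\mapsto\ip{f(T)x}{x}$ is integration against a nonzero totally singular measure. This functional is not Henkin, so (a) fails.
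\end{proof}

By Theorem \ref{T:geom}, condition (b) holds if and only if $\mu$ is Henkin. For finite $d$ we thus recover Theorems 3.2 and 3.7 of \cite{CD}.

\section{Completely non-unitary tuples}\label{S:cnu}

A commuting tuple is \emph{completely non-unitary} if it has no nonzero reducing subspace on which it is a spherical unitary. For such a row contraction, $\H_s=0$ in Theorem \ref{T:main}. This extends \cite[Theorem 4.3]{CD} to infinite tuples.

\begin{corollary}
For $1\le d\le\infty$, every completely non-unitary commuting row contraction is absolutely continuous.
\end{corollary}

The case $d=\infty$ has consequences for finite tuples. Let $d<\infty$, and let $\H_k$ be the space on $\bB_d$ with kernel $k(z,w)=\sum_{n\ge0}a_n\ip zw^n$. We assume that $a_0=1$, that $a_n>0$, and that $\sum a_nt^n$ has radius of convergence $1$. We also assume that $k$ is a complete Pick kernel, which means that
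\[
\sum_{n\ge0}a_nt^n=\frac1{1-\varphi(t)},\qquad\varphi(t)=\sum_{n\ge1}b_nt^n,\qquad b_n\ge0.
\]
Let $\beta=(\beta_\alpha)_{\alpha\ne0}$, where $\beta_\alpha(z)=(b_{|\alpha|}|\alpha|!/\alpha!)^{1/2}z^\alpha$. Then $\beta$ maps $\bB_d$ into $\bB_\infty$, and $f\mapsto f\circ\beta$ is a weak-$*$ continuous complete quotient map of $\M_\infty$ onto $\Mult(\H_k)$; see \cite{AM,DP}. A commuting $d$-tuple $T$ is a \emph{$1/k$-contraction} if $\beta(T)$ is a row contraction.

Under the regularity hypothesis $a_n/a_{n+1}\to1$, the next result is contained in \cite{BHM}.

\begin{theorem}\label{T:pick}
Every $1/k$-contraction $T$ is a direct sum $A\oplus S$, where $S$ is a spherical unitary and the polynomial calculus of $A$ extends to a weak-$*$ continuous completely contractive homomorphism on $\Mult(\H_k)$. In particular, a completely non-unitary $1/k$-contraction has such a calculus.
\end{theorem}

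\begin{proof}
Apply Theorem \ref{T:main} to $\beta(T)$. Since $b_1=a_1>0$, each $T_j$ is a multiple of an entry of $\beta(T)$. So $\H_a$ and $\H_s$ reduce $T$. Let $A$ and $S$ be the corresponding restrictions.

The tuple $S$ is normal, and its spectral measure is concentrated where $\varphi(\|z\|^2)=1$. We have $\varphi<1$ on $[0,1)$. If $\varphi(t)=1$ for some $t>1$, then $\sum a_ns^n=\sum_j\varphi(s)^j$ would converge for $1<s<t$, which is excluded. Hence $S$ is a spherical unitary.

Let $\Phi:\M_\infty\to B(\H_a)$ be the weak-$*$ continuous calculus of $\beta(A)$. It suffices to show that $\Phi(f)=0$ whenever $f\circ\beta=0$, for then $\Phi$ factors through $\Mult(\H_k)$. The diagonal unitaries $(\xi_\alpha)\mapsto(e^{i|\alpha|t}\xi_\alpha)$ induce an isometric action of the circle on $\M_\infty$. Let $f^{[n]}$ be the $n$-th Fourier component of $f$ for this action. It is a polynomial, because only finitely many monomials have weight $n$. Moreover $f^{[n]}\circ\beta$ is the homogeneous part of degree $n$ of $f\circ\beta$, which is zero. Therefore $\Phi(f^{[n]})=(f^{[n]}\circ\beta)(A)=0$. The Fej\'er means of $\sum_nf^{[n]}$ converge weak-$*$ to $f$, so $\Phi(f)=0$.
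\end{proof}

Regularity is not automatic for these kernels. Take $\varphi(t)=\sum_{j\ge1}2^{-j}t^{n_j}$ with $1=n_1<n_2<\cdots$. For $n<n_j$, the number $a_n$ is a Taylor coefficient of $(1-\sum_{i<j}2^{-i}t^{n_i})^{-1}$, and those coefficients tend to $0$. We may thus choose $n_j$ inductively so that $a_{n_j-1}\le2^{-j}/j$. Since $a_{n_j}\ge2^{-j}$, the ratio $a_{n_j-1}/a_{n_j}$ tends to $0$.

\section{Sets of finite length and constrained row contractions}\label{S:length}

By the \emph{length} of a subset of $\bS_d$ we mean its Hausdorff measure computed with the $\rho$-diameter. This is the two dimensional Hausdorff measure of the metric $\rho^{1/2}$. It is the critical dimension for the density condition of Theorem \ref{T:main}. We show that in this dimension Henkin measures are carried by sets of the following kind.

\begin{defn}
A \emph{Douglas piece} is a map $\gamma:X\to\bS_d$, with $X\subset\bR$ compact, such that for some $L\ge1$
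\[
L^{-1}|s-t|\le\rho(\gamma(s),\gamma(t))\le L|s-t|\qquad(s,t\in X),
\]
and such that the Douglas integral
\[
\iint_{X\times X}\frac{\sigma(\gamma(s),\gamma(t))^2}{|s-t|^2}\,ds\,dt
\]
is finite. We write $\lambda_\gamma$ for the image under $\gamma$ of Lebesgue measure on $X$.
\end{defn}

The measure $\lambda_\gamma$ has bounded upper density on $\gamma(X)$, and its potential is $\lambda_\gamma$-integrable. It is therefore Henkin by Theorem \ref{T:geom}. The next theorem is a converse. Its proof orders points by an almost additive vertical coordinate, as is done for vertical curves in the Heisenberg group (compare \cite{MST}).

\begin{theorem}\label{T:rect}
Let $\mu$ be a measure with $D_\mu>0$ almost everywhere. Then $\mu$ is Henkin if and only if $\mu=\sum_j\mu_j$, where $\mu_j\ll\lambda_{\gamma_j}$ for countably many Douglas pieces $\gamma_j$.
\end{theorem}

\begin{proof}
Sufficiency follows from the preceding remark and Theorem \ref{T:poisson}(iii). Assume that $\mu$ is Henkin. By exhaustion, it is enough to show that every Borel set $B$ with $\mu(B)>0$ contains the range of a Douglas piece $\gamma:X\to\bS_d$ such that $0\ne\mu|_{\gamma(X)}\ll\lambda_\gamma$.

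By Theorem \ref{T:geom}, $0<\theta_\mu<\infty$ and $W_\mu<\infty$ almost everywhere. Hence there are a compact set $A_0\subset B$ of positive measure and constants $c,C>0$ such that, for $z\in A_0$,
\[
W_\mu(z)\le C,\qquad\mu(Q(z,\delta))\le C\delta\ \ (\delta>0),\qquad\mu(Q(z,\delta))\ge c\delta\ \ (0<\delta\le2).
\]
By Egorov's theorem we may also assume that $\int_{Q(z,\delta)}K(z,w)\,d\mu(w)\to0$ uniformly on $A_0$ as $\delta\to0$. Put $\eta=1/10$.

\emph{Step 1: a cone condition.} Suppose that $z,w\in A_0$ satisfy $\delta=\rho(z,w)>0$ and $\sigma(z,w)^2>\eta\delta$. If $v\in Q(w,\eta\delta/8)$, then $\sigma(v,w)^2<\eta\delta/4$. The triangle inequalities give $\sigma(z,v)^2>\eta\delta/4$ and $\rho(z,v)<4\delta$, so $K(z,v)\ge\eta/(64\delta)$. Therefore
\[
\int_{Q(z,4\delta)}K(z,v)\,d\mu(v)\ge\frac{c\eta^2}{512},
\]
which is impossible for small $\delta$. We can thus choose a compact set $A_1\subset A_0$ of positive measure, with diameter so small that
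\[
\sigma^2\le\eta\rho\quad\text{and}\quad\rho\le\eta\qquad\text{on }A_1\times A_1.
\]

\emph{Step 2: an order.} Let $\tau(z,w)=\im\ip wz$, so that $\tau(w,z)=-\tau(z,w)$. By \eqref{E:id}, $\re(1-\ip zw)\le\eta\rho(z,w)$ for $z,w\in A_1$. Hence $(1-\eta)\rho\le|\tau|\le\rho$ on $A_1\times A_1$. For $z,w\in A_1$, write $z\prec w$ if $\tau(z,w)>0$. Any two distinct points are comparable.

Let $z,w,v\in A_1$. Decomposing $v$ and $z$ along $w$ gives
\[
|\ip vz-\ip vw\ip wz|\le\sigma(v,w)\sigma(w,z).
\]
Also $\ip vw\ip wz=\ip vw+\ip wz-1+(1-\ip vw)(1-\ip wz)$. Taking imaginary parts,
\begin{align*}
|\tau(z,v)-\tau(z,w)-\tau(w,v)|&\le\sigma(z,w)\sigma(w,v)+\rho(z,w)\rho(w,v)\\
&\le\eta\big(\rho(z,w)+\rho(w,v)\big).
\end{align*}
Consequently, if $z\prec w\prec v$, then
\begin{equation}\label{E:order}
\rho(z,v)\ge\tau(z,v)\ge\tfrac45\big(\rho(z,w)+\rho(w,v)\big).
\end{equation}
In particular $z\prec v$, so $\prec$ is a linear order on $A_1$.

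\emph{Step 3: one-sided density.} Let $\nu=\mu|_{A_1}$ and $\nu'=\mu-\nu$. We claim that $D_{\nu'}=0$ at $\mu$-almost every point of $A_1$. Fix $\eps,\delta_0>0$, and let $Y=\{z\in A_1:D_{\nu'}(z)>\eps\}$. The $5r$-covering lemma for the metric $\rho^{1/2}$ provides disjoint sets $Q(z_i,\delta_i)$, with $z_i\in Y$, $\delta_i<\delta_0$ and $\nu'(Q(z_i,\delta_i))>\eps\delta_i$, such that the sets $Q(z_i,25\delta_i)$ cover $Y$. Thus
\[
\mu(Y)\le25C\sum_i\delta_i\le\frac{25C}{\eps}\,\nu'\{w:\rho(w,A_1)<\delta_0\}.
\]
The right side tends to $0$ with $\delta_0$ because $A_1$ is closed. This proves the claim.

The measure $\nu$ is Henkin, so $\theta_\nu$ exists $\nu$-almost everywhere. By the claim, $\theta_\nu=\theta_\mu>0$ almost everywhere on $A_1$. We may therefore choose a compact set $A_2\subset A_1$ of positive measure and $c'>0$ with
\[
\nu(Q^+(z,\delta))\ge c'\delta\qquad(z\in A_2,\ 0<\delta\le2).
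\]

\emph{Step 4: the parametrization.} For $z\in A_2$, let $t(z)=\nu\{w\in A_1:w\prec z\}$. If $z\prec v$ in $A_2$, then $t(v)-t(z)=\nu(I)$, where $I=\{w\in A_1:z\preceq w\prec v\}$. By \eqref{E:order},
\[
A_1\cap Q^+\big(z,\tfrac45\rho(z,v)\big)\subset I\subset Q\big(z,2\rho(z,v)\big).
\]
For the first inclusion, note that $z\prec v\preceq w$ forces $\rho(z,w)\ge\frac45\rho(z,v)$. Hence
\[
\tfrac45c'\rho(z,v)\le t(v)-t(z)\le2C\rho(z,v).
\]
So $t$ is a bi-Lipschitz map of $A_2$ onto a compact subset of $\bR$. Let $\gamma$ be its inverse.

The image of $\mu|_{A_2}$ under $t$ gives each interval a mass bounded by a constant times its length. It is thus of the form $h(s)\,ds$. Choose $\eps>0$ and a compact set $X\subset t(A_2)$ of positive Lebesgue measure on which $h\ge\eps$. The Douglas integral of $\gamma|_X$ is at most a constant times
\[
\eps^{-2}\iint_{A_2\times A_2}K\,d\mu\,d\mu\le\eps^{-2}C\|\mu\|.
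\]
So $\gamma|_X$ is a Douglas piece, and $0\ne\mu|_{\gamma(X)}\ll\lambda_{\gamma|_X}$.
\end{proof}

David \cite{David} proved that a compact planar set of finite length has zero analytic capacity if and only if it is purely unrectifiable. Here is the counterpart for the Drury--Arveson space. For finite $d$, the totally null Borel sets are those of capacity zero in the sense of \cite{CH}.

\begin{corollary}\label{C:vit}
A Borel set $Z\subset\bS_d$ of $\sigma$-finite length is totally null if and only if $\lambda_\gamma(Z)=0$ for every Douglas piece $\gamma$.
\end{corollary}

\begin{proof}
Necessity holds because each $\lambda_\gamma$ is Henkin. If $Z$ is not totally null, then some nonzero Henkin measure $\mu$ is concentrated on a Borel set $Z'\subset Z$ of finite length $\ell$. For $\eps>0$, let $Z_n$ be the set of $z\in Z'$ such that $\mu(Q(z,\delta))\le\eps\delta$ for all $\delta<1/n$. Covering $Z_n$ by sets of small diameter shows that $\mu(Z_n)\le\eps\ell$. The sets $Z_n$ increase, and their union contains every point of $Z'$ at which $D_\mu=0$. Hence $D_\mu>0$ almost everywhere, and Theorem \ref{T:rect} gives a Douglas piece with $\lambda_\gamma(Z)>0$.
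\end{proof}

Let $\J\subset\A_d$ be a closed ideal, and let $Z_\J$ be its common zero set in $\bS_d$. A commuting row contraction $T$ is \emph{$\J$-constrained} if $f(T)=0$ for all $f\in\J$. It is \emph{pure} if its minimal co-extension has no spherical unitary part. For finite $d$, it is shown in \cite[Theorem 5.4]{CD} that absolutely continuous $\J$-constrained tuples are pure when $Z_\J$ is totally null. We can now give a geometric condition that is necessary and sufficient.

\begin{corollary}\label{C:pure}
Suppose that $Z_\J$ has $\sigma$-finite length. Then all absolutely continuous $\J$-constrained commuting row contractions are pure if and only if $\lambda_\gamma(Z_\J)=0$ for every Douglas piece $\gamma$.
\end{corollary}

\begin{proof}
If $\lambda_\gamma(Z_\J)>0$, then the multiplication tuple on $L^2(\lambda_\gamma|_{Z_\J})$ is absolutely continuous and $\J$-constrained, but not pure. Otherwise $Z_\J$ is totally null, by Corollary \ref{C:vit}. Let $T$ be absolutely continuous and $\J$-constrained. For $f\in\J$, the subspace $\K_1\oplus\ker f(U)^*$ reduces $V$ and contains $\H$, so $f(U)=0$ by minimality. Since $\J$ is separable, the spectral measure of $U$ is concentrated on $Z_\J$. It is Henkin by Theorems \ref{T:main} and \ref{T:geom}, and hence zero.
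\end{proof}

We end with examples. A $C^1$ curve in $\bS_d$ with $\im\ip{\gamma'}{\gamma}\ne0$ is locally a Douglas piece. Indeed, $\rho(\gamma(s),\gamma(t))$ is locally comparable to $|s-t|$, while $\sigma(\gamma(s),\gamma(t))=O(|s-t|)$.

Neither half of condition (b) in Theorem \ref{T:main} can be omitted. On a circle $\{e^{it}z:t\in\bR\}$ the kernel $K$ vanishes identically, and (b) reduces to the classical test for absolute continuity with respect to arc length. On the real sphere $\bS_d\cap\bR^d$, we have
\[
\rho(z,w)=\tfrac12\|z-w\|^2,\qquad K(z,w)=4\|z-w\|^{-2}-1\qquad(z\ne w).
\]
A measure there is thus Henkin if and only if $\int\|z-w\|^{-2}\,d\mu(w)<\infty$ for $\mu$-almost every $z$. For $d=3$, surface measure on the real sphere has finite upper density everywhere, but its potential is infinite at every point of that sphere. The corresponding spherical unitary is therefore totally singular.

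\begin{thebibliography}{99}

\bibitem{AM} J. Agler and J. E. McCarthy, \textit{Pick interpolation and Hilbert function spaces}, Graduate Studies in Mathematics \textbf{44}, Amer. Math. Soc., 2002.

\bibitem{ARS} N. Arcozzi, R. Rochberg and E. Sawyer, \textit{Carleson measures for the Drury--Arveson Hardy space and other Besov--Sobolev spaces on complex balls}, Adv. Math. \textbf{218} (2008), 1107--1180.

\bibitem{Arv} W. Arveson, \textit{Subalgebras of $C^*$-algebras III: Multivariable operator theory}, Acta Math. \textbf{181} (1998), 159--228.

\bibitem{BHM} K. Bickel, M. Hartz and J. E. McCarthy, \textit{A multiplier algebra functional calculus}, Trans. Amer. Math. Soc. \textbf{370} (2018), 8467--8482.

\bibitem{CH} N. Chalmoukis and M. Hartz, \textit{Potential theory and boundary behavior in the Drury--Arveson space}, arXiv:2410.07773.

\bibitem{CD} R. Clou\^atre and K. R. Davidson, \textit{Absolute continuity for commuting row contractions}, J. Funct. Anal. \textbf{271} (2016), 620--641.

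\bibitem{CDdual} R. Clou\^atre and K. R. Davidson, \textit{Duality, convexity and peak interpolation in the Drury--Arveson space}, Adv. Math. \textbf{295} (2016), 90--149.

\bibitem{David} G. David, \textit{Unrectifiable $1$-sets have vanishing analytic capacity}, Rev. Mat. Iberoamericana \textbf{14} (1998), 369--479.

\bibitem{DH} K. R. Davidson and M. Hartz, \textit{Interpolation and duality in algebras of multipliers on the ball}, arXiv:2003.14341.

\bibitem{DP} K. R. Davidson and D. R. Pitts, \textit{Nevanlinna--Pick interpolation for non-commutative analytic Toeplitz algebras}, Integral Equations Operator Theory \textbf{31} (1998), 321--337.

\bibitem{Esch} J. Eschmeier, \textit{Invariant subspaces for spherical contractions}, Proc. London Math. Soc. (3) \textbf{75} (1997), 157--176.

\bibitem{Hartz} M. Hartz, \textit{Henkin measures for the Drury--Arveson space}, arXiv:1701.07777.

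\bibitem{JM} M. T. Jury and R. T. W. Martin, \textit{Fatou's theorem for non-commutative measures}, arXiv:1907.09590.

\bibitem{Ken} M. Kennedy, \textit{The structure of an isometric tuple}, Proc. London Math. Soc. (3) \textbf{106} (2013), 1157--1177.

\bibitem{Leger} J. C. L\'eger, \textit{Menger curvature and rectifiability}, Ann. of Math. (2) \textbf{149} (1999), 831--869.

\bibitem{Loomis} L. H. Loomis, \textit{The converse of the Fatou theorem for positive harmonic functions}, Trans. Amer. Math. Soc. \textbf{53} (1943), 239--250.

\bibitem{MST} V. Magnani, E. Stepanov and D. Trevisan, \textit{A rough calculus approach to level sets in the Heisenberg group}, arXiv:1610.08873.

\bibitem{MS} P. S. Muhly and B. Solel, \textit{Representations of Hardy algebras: absolute continuity, intertwiners, and superharmonic operators}, Integral Equations Operator Theory \textbf{70} (2011), 151--203.

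\bibitem{MV} V. M\"uller and F.-H. Vasilescu, \textit{Standard models for some commuting multioperators}, Proc. Amer. Math. Soc. \textbf{117} (1993), 979--989.

\bibitem{Pru} B. Prunaru, \textit{Some exact sequences for Toeplitz algebras of spherical isometries}, Proc. Amer. Math. Soc. \textbf{135} (2007), 3621--3630.

\bibitem{Rudin} W. Rudin, \textit{Function theory in the unit ball of $\bC^n$}, Springer, 1980.

\bibitem{NF} B. Sz.-Nagy, C. Foias, H. Bercovici and L. K\'erchy, \textit{Harmonic analysis of operators on Hilbert space}, second edition, Springer, 2010.

\bibitem{Tolsa} X. Tolsa, \textit{Painlev\'e's problem and the semiadditivity of analytic capacity}, Acta Math. \textbf{190} (2003), 105--149.

\end{thebibliography}
\end{document}
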